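\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gap}{\operatorname{gap}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A parameter-free primal-dual hybrid gradient method\\ and the limits of primal-dual adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal rate for bilinear saddle point problems is $\mathcal O(\|A\|D_XD_Y/k)$, where $D_X$ and $D_Y$ are the diameters of the feasible sets. The auto-conditioned method of Lan and Li attains it without knowing $\|A\|$, but it needs $D_Y$ and the target accuracy, and other adaptive methods need a tuned ratio of primal and dual stepsizes. We give a parameter-free primal-dual hybrid gradient method (PF-PDHG) that needs only a starting point. After three initial best-response computations, its gap is at most $17\|A\|D_XD_Y/k$ at every iteration $k$. When only one set is bounded and the accuracy is given, we replace the other diameter by the distance to a solution, again without knowing any problem constant. For linearly constrained problems this removes a diameter input and a logarithmic factor from the bound of Lan and Li. We then prove that no deterministic method can replace both diameters by distances, and we determine, up to an absolute constant, which complexity bounds in terms of the two distances are attainable. Finally, we extend PF-PDHG to problems with an additional smooth term.
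\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{eq:sp}
\min_{x\in X}\max_{y\in Y}\ \Psi(x,y):=f(x)+\langle Ax,y\rangle-g(y).
\end{equation}
Here $X\subseteq\R^n$ and $Y\subseteq\R^m$ are nonempty, closed and convex, $A\in\R^{m\times n}$, and $f:X\to\R$ and $g:Y\to\R$ are convex and lower semicontinuous. The choice $Y=\R^m$, $g(y)=\langle b,y\rangle$ gives the Lagrangian form of the linearly constrained problem
\begin{equation}\label{eq:lc}
\min_{x\in X}\{f(x):Ax=b\}.
\end{equation}
For $\bar z=(\bar x,\bar y)$ and $z=(x,y)$ in $Z:=X\times Y$, we measure accuracy by
\[
Q(\bar z,z):=\Psi(\bar x,y)-\Psi(x,\bar y),\qquad \gap(\bar z):=\sup_{z\in Z}Q(\bar z,z).
\]

\subsection{Smoothing and primal-dual methods}
If $X$ and $Y$ have finite diameters $D_X$ and $D_Y$, Nesterov's smoothing scheme \cite{Nes05} and the primal-dual hybrid gradient (PDHG) method of Chambolle and Pock \cite{CP11} converge at the rate
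\begin{equation}\label{eq:opt}
\mathcal O\big(\|A\|D_XD_Y/k\big),
\end{equation}
which is optimal \cite{Nem92,OX21}. Both must be tuned to reach it. With stepsizes $1/(\omega\|A\|)$ and $\omega/\|A\|$, PDHG has the bound
\begin{equation}\label{eq:weight}
\mathcal O\big(\|A\|(\omega D_X^2+\omega^{-1}D_Y^2)/k\big).
\end{equation}
This matches \eqref{eq:opt} only if the primal weight $\omega$ is of order $D_Y/D_X$, and it can otherwise be larger by an arbitrary factor. The excessive gap technique \cite{Nes05b} needs no target accuracy, but it also uses $\|A\|$ and the ratio of the diameters.

\subsection{Adaptive methods for bilinear saddle point problems}
The norm $\|A\|$ can be estimated by line search \cite{MP18,CYZ22,LTSP23}. Lan and Li \cite{LL24} avoid the line search with their auto-conditioned method AC-PDHG. Given a smoothing parameter $\mu>0$ and a suitable first stepsize, their main theorem yields
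\begin{equation}\label{eq:LL}
Q(\widehat z_k,z)\le \mathcal O\Big(\frac{\|A\|^2\|x-x_0\|^2}{\mu k^2}\Big)+\frac\mu2\|y-y_0\|^2,\qquad z\in Z.
\end{equation}
The optimal complexity follows for $\mu$ of order $\epsilon/D_Y^2$. Thus $D_Y$ and the accuracy $\epsilon$ are inputs, and the bound stops improving once it reaches the level $\epsilon$.

To our knowledge, later work has not removed this kind of tuning. The line-search-free method of Chang, Deng and Yang \cite{CDY26} has a primal-dual ratio that must be set by hand, a limitation that its authors observe in other adaptive methods too. Linear programming solvers update $\omega$ by heuristics that use the movement of the iterates as a proxy for the distances to a solution \cite{PDLP21,LT26}. Sujanani, Ghadimi and Wo{\l}kowicz \cite{SGW26} give parameter-free augmented Lagrangian methods for \eqref{eq:lc} on a compact domain. Their result is the optimal order $\mathcal O(1/\epsilon)$ for a different criterion, the KKT residual. This leaves two questions.
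\begin{center}
\emph{Can the rate \eqref{eq:opt} be attained with no parameter at all? Can the diameters in it be replaced by the distances from the starting point to a saddle point?}
\end{center}

\subsection{Contributions and organization}
Let $d_x:=\|x^*-x_0\|$ and $d_y:=\|y^*-y_0\|$, where $z^*=(x^*,y^*)$ is a saddle point. We prove the following.

Firstly, on bounded sets PF-PDHG satisfies $\gap(\widehat z_k)\le17\|A\|D_XD_Y/k$ for all $k\ge1$, with no parameter, no logarithmic factor and no additive term (Theorem~\ref{thm:main}). The method changes its primal weight without restarting. It keeps the accumulated primal and dual residuals, and rescales the prox-centers whenever the weight changes.

Secondly, if only $Y$ is bounded and $\epsilon$ is given, we obtain the optimally tuned form of \eqref{eq:LL} without knowing $D_Y$ (Theorem~\ref{thm:one}). The complexity is $\mathcal O(\|A\|d_xD_Y/\epsilon)$ plus a logarithmic term. Exchanging the two variables improves the bound of \cite{LL24} for \eqref{eq:lc}.

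Thirdly, the bound $\mathcal O(\|A\|d_xd_y/k)$ is false for every deterministic method, even one that knows $\|A\|$ (Theorem~\ref{thm:lower}). We also characterize the complexity bounds in $(d_x,d_y)$ that can be attained (Corollary~\ref{cor:char}).

Several ingredients come from earlier work. Our basic step is PDHG written as dual averaging \cite{Nes09} with a prediction of the next gradient \cite{RS13}, and the local estimate of $\|A\|$ is that of \cite{LL24}. Setting stepsizes from observed distances follows \cite{CH22,IHC23,PDLP21}. Restarting with an enlarged guess of a radius, as in Section~\ref{sec:one}, is used in \cite{LL24,SGW26,KMZ26}. The lower bound uses the resisting oracle technique of \cite{Nem92,OX21}.

Sections~\ref{sec:pf}, \ref{sec:one} and~\ref{sec:lower} contain the three results in this order. Section~\ref{sec:acc} adds a smooth term.

\subsection{Notation}
Vector norms are Euclidean, $\|A\|$ is the spectral norm, and $0/0:=0$. We often use the convexity of $Q(\cdot,z)$. A \emph{best response} is a minimizer of $\Psi(\cdot,y)$ over $X$ or a maximizer of $\Psi(x,\cdot)$ over $Y$. It solves the prox-mapping subproblem without its quadratic term, and it exists when the set is bounded.

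\section{A parameter-free primal-dual hybrid gradient method}\label{sec:pf}
All our methods use one \emph{basic step}. Fix $(x_0,y_0)\in Z$. The step takes a state $(u,v)\in\R^n\times\R^m$, numbers $\alpha,\tau,\sigma>0$, and a vector $\xi\in\R^n$, which is zero until Section~\ref{sec:acc}. It computes
\begin{align}
\widetilde x&=x_0-\tau u,\qquad \widetilde y=y_0-\sigma v,\label{eq:centers}\\
x^+&=\argmin_{x\in X}\Big\{\alpha\big[f(x)+\langle A^\top\widetilde y+\xi,x\rangle\big]+\tfrac1{2\tau}\|x-\widetilde x\|^2\Big\},\label{eq:x}\\
y^+&=\argmin_{y\in Y}\Big\{\alpha\big[g(y)-\langle Ax^+,y\rangle\big]+\tfrac1{2\sigma}\|y-\widetilde y\|^2\Big\},\label{eq:y}\\
u^+&=\frac{x_0-x^+}{\tau}+\alpha A^\top(y^+-\widetilde y),\qquad v^+=\frac{y_0-y^+}{\sigma},\label{eq:uv}
\end{align}
and the local norm estimate
\[
\ell:=\frac{\|A^\top(y^+-\widetilde y)\|}{\|y^+-\widetilde y\|}\le\|A\|.
\]
We write $z^+=(x^+,y^+)$. If $A^\top y_0$ and $A^\top v$ are stored, the step costs two prox-mappings, one product with $A$ and one with $A^\top$.

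PF-PDHG keeps estimates $L,R,S$ of $\|A\|,D_X,D_Y$ and compares each with an observed quantity. A \emph{$\gamma$-update} replaces every estimate $E$ that is smaller than its observed quantity $o$ by $\max\{\gamma E,o\}$. We will use the following immediate fact.
\begin{equation}\label{eq:fact}
\text{If $E$ starts at most $\bar E$ and all its observed quantities are at most $\bar E$, then $E\le\gamma\bar E$ throughout.}
\end{equation}

\begin{algorithm}[h]
\caption{Parameter-Free Primal-Dual Hybrid Gradient Method (PF-PDHG)}\label{alg:pf}
\begin{algorithmic}
\State Start from $(x_0,y_0)\in Z$, $u=0$, $v=0$ and $(L,R,S)=(L_0,R_0,S_0)>0$. Let $\gamma=9/8$.
\For{$k=1,2,\ldots$}
\State Take a basic step with $\alpha=1$, $\tau=R/(LS)$ and $\sigma=S/(LR)$.
\If{$\ell\le L$, $\|x^+-x_0\|\le R$ and $\|y^+-y_0\|\le S$}
\State \emph{Serious step:} set $(u,v)\gets(u^+,v^+)$ and record $z^+$.
\Else
\State \emph{Null step:} keep $(u,v)$ and apply a $\gamma$-update to $L,R,S$.
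\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

While the estimates stay fixed, $\widetilde y$ is the previous dual iterate, and Algorithm~\ref{alg:pf} is PDHG with dual extrapolation and primal weight $S/R$. When $R$ is multiplied by $\gamma$, formula \eqref{eq:centers} stretches $\widetilde x-x_0$ by $\gamma$ and shrinks $\widetilde y-y_0$ by $\gamma$. The state $(u,v)$ is unchanged, so no earlier progress is lost.

\subsection{Convergence on arbitrary feasible sets}
We begin with an estimate for one step.

\begin{lemma}\label{lem:step}
If $\alpha^2\tau\sigma\ell^2\le1$, then for every $z=(x,y)\in Z$,
\begin{align*}
\alpha\big[Q(z^+,z)+\langle\xi,x^+-x\rangle\big]
\le{}&\tfrac\tau2\big(\|u\|^2-\|u^+\|^2\big)+\tfrac\sigma2\big(\|v\|^2-\|v^+\|^2\big)\\
&-\langle u^+-u,x-x_0\rangle-\langle v^+-v,y-y_0\rangle-\tfrac1{2\tau}\|x^+-\widetilde x\|^2 .
\end{align*}
\end{lemma}

\begin{proof}
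Let $\delta:=\alpha A^\top(y^+-\widetilde y)$. By \eqref{eq:centers} and \eqref{eq:uv},
\[
(\widetilde x-x^+)/\tau=u^+-u-\delta,\qquad(\widetilde y-y^+)/\sigma=v^+-v.
\]
The optimality conditions of \eqref{eq:x} and \eqref{eq:y} therefore give
\begin{align*}
\alpha\big[f(x^+)-f(x)+\langle A^\top y^++\xi,x^+-x\rangle\big]&\le\langle u^+-u,x^+-x\rangle,\\
\alpha\big[g(y^+)-g(y)-\langle Ax^+,y^+-y\rangle\big]&\le\langle v^+-v,y^+-y\rangle.
\end{align*}
The left-hand sides add up to $\alpha[Q(z^+,z)+\langle\xi,x^+-x\rangle]$. Since $x^+-x_0=-\tau(u^+-\delta)$ and $y^+-y_0=-\sigma v^+$, expanding squares shows that
\begin{align*}
\langle u^+-u,x^+-x_0\rangle&=\tfrac\tau2\big(\|u\|^2-\|u^+\|^2\big)+\tfrac\tau2\|\delta\|^2-\tfrac1{2\tau}\|x^+-\widetilde x\|^2,\\
\langle v^+-v,y^+-y_0\rangle&=\tfrac\sigma2\big(\|v\|^2-\|v^+\|^2\big)-\tfrac1{2\sigma}\|y^+-\widetilde y\|^2.
\end{align*}
Finally, $\tau\|\delta\|^2=\alpha^2\tau\ell^2\|y^+-\widetilde y\|^2\le\|y^+-\widetilde y\|^2/\sigma$. Adding these relations proves the lemma.
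\end{proof}

The stepsizes of Algorithm~\ref{alg:pf} can move up and down many times. The next lemma bounds the total cost of these changes independently of their number.

\begin{lemma}\label{lem:sum}
Let $0<r_1\le\dots\le r_N$ and $0<b_1\le\dots\le b_N$. If $w_0=0$ and $\|w_t\|\le\kappa b_t$ for $1\le t\le N$, then
\[
\sum_{t=1}^N\frac{r_t}{b_t}\big(\|w_{t-1}\|^2-\|w_t\|^2\big)\le\kappa^2r_Nb_N .
\]
\end{lemma}

\begin{proof}
Summing by parts and dropping the last term, we bound the left-hand side by
\[
\sum_{t=1}^{N-1}\Big(\frac{r_{t+1}}{b_{t+1}}-\frac{r_t}{b_t}\Big)\|w_t\|^2
\le\sum_{t=1}^{N-1}\frac{r_{t+1}-r_t}{b_t}\,\kappa^2b_t^2\le\kappa^2r_Nb_N.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:general}
Let $z_1,\dots,z_N$ be the points recorded in the first $k$ iterations of Algorithm~\ref{alg:pf}, and let $L,R,S$ be the estimates after these iterations. Then $\gamma^{k-N}L_0R_0S_0\le LRS$, and for all $z\in Z$,
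\begin{equation}\label{eq:general}
\sum_{t=1}^NQ(z_t,z)\le L\big(5RS+3S\|x-x_0\|+R\|y-y_0\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Each null step multiplies $LRS$ by at least $\gamma$, which proves the first claim. For the second we may assume $N\ge1$. Attach the index $t$ to the quantities of the $t$-th serious step, and let $(u_t,v_t)$ be the state it produces, with $u_0=0$ and $v_0=0$. Null steps do not change the state, so this step starts from $(u_{t-1},v_{t-1})$.

The acceptance test gives $\|v_t\|\le S_t/\sigma_t=L_tR_t$. The estimates are nondecreasing, so $\|\widetilde y_t-y_0\|=\sigma_t\|v_{t-1}\|\le S_t$. Hence $\|y_t-\widetilde y_t\|\le2S_t$, and
\[
\|u_t\|\le R_t/\tau_t+L_t\|y_t-\widetilde y_t\|\le3L_tS_t.
\]
Since $\tau_t\sigma_t=1/L_t^2$, Lemma~\ref{lem:step} applies to every serious step. We sum it over $t$ and use Lemma~\ref{lem:sum} twice: for $u_t$ with $(r_t,b_t,\kappa)=(R_t,L_tS_t,3)$, and for $v_t$ with $(r_t,b_t,\kappa)=(S_t,L_tR_t,1)$. This gives
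\[
\sum_{t=1}^NQ(z_t,z)\le\tfrac92LRS+\tfrac12LRS-\langle u_N,x-x_0\rangle-\langle v_N,y-y_0\rangle.
\]
The bounds on $\|u_N\|$ and $\|v_N\|$ now yield \eqref{eq:general}.
\end{proof}

\subsection{PF-PDHG on bounded feasible sets}
Let $X$ and $Y$ be bounded. We obtain all initial values from a single point $x_0\in X$. Compute three best responses
\begin{equation}\label{eq:br}
y_0\in\argmax_{y\in Y}\Psi(x_0,y),\qquad x'\in\argmin_{x\in X}\Psi(x,y_0),\qquad y'\in\argmax_{y\in Y}\Psi(x',y),
\end{equation}
and put $z':=(x',y_0)$ and $\Delta:=\langle A(x'-x_0),y'-y_0\rangle$. Then
\begin{equation}\label{eq:init}
0\le\gap(z')=\Psi(x',y')-\Psi(x',y_0)=\Psi(x_0,y')-\Psi(x_0,y_0)+\Delta\le\Delta .
\end{equation}
If $\Delta=0$, then $z'$ is a saddle point and we stop. Otherwise we set
\begin{equation}\label{eq:est}
R_0=\|x'-x_0\|,\qquad S_0=\|y'-y_0\|,\qquad L_0=\Delta/(R_0S_0).
\end{equation}
The output after $k$ iterations is an average in which each null step contributes a copy of $z'$:
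\begin{equation}\label{eq:out}
\widehat z_k:=\frac1k\Big(\sum_{t=1}^Nz_t+(k-N)z'\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be bounded, and let Algorithm~\ref{alg:pf} be initialized by \eqref{eq:br} and \eqref{eq:est}. Then for every $k\ge1$,
\[
\gap(\widehat z_k)\le\frac{17\,\|A\|D_XD_Y}{k}.
\]
\end{theorem}

\begin{proof}
We have $L_0\le\|A\|$, $R_0\le D_X$ and $S_0\le D_Y$. The observed quantities obey the same bounds, because $z^+\in Z$. By \eqref{eq:fact}, $L\le\gamma\|A\|$, $R\le\gamma D_X$ and $S\le\gamma D_Y$.

Let $\nu:=k-N$. Since $\Delta=L_0R_0S_0$, relation \eqref{eq:init} and Proposition~\ref{prop:general} give
\[
\nu\gap(z')\le\nu\gamma^{-\nu}LRS\le\frac{LRS}{e\ln\gamma}\le3.13\,LRS .
\]
By the convexity of $Q(\cdot,z)$ and \eqref{eq:general},
\[
k\gap(\widehat z_k)\le8.13\,LRS+3LSD_X+LRD_Y\le(8.13\gamma^3+4\gamma^2)\|A\|D_XD_Y.
\]
For $\gamma=9/8$ the constant is less than $16.7$.
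\end{proof}

Three points about Theorem~\ref{thm:main} deserve mention.

Firstly, it holds for all $k$ in a single run and uses neither $\epsilon$ nor $D_Y$. The bound from \eqref{eq:LL} has this order only when $\mu$ is of order $\|A\|D_X/(kD_Y)$.

Secondly, null steps are a form of backtracking, which AC-PDHG does not use after its first iteration. However, a null step costs the same as a serious one and is counted in $k$, so the theorem accounts for all the work done.

Thirdly, the best responses serve only to remove an additive term. Suppose that we skip them and start from any positive $L_0\le\|A\|$, $R_0\le D_X$ and $S_0\le D_Y$. By Proposition~\ref{prop:general}, the average of $z_1,\dots,z_N$ then has gap at most $13\|A\|D_XD_Y/N$, where
\[
N\ge k-3-\log_\gamma\frac{\|A\|D_XD_Y}{L_0R_0S_0}.
\]
Some exact minimization is unavoidable if there is to be no additive term. Indeed, for $A=0$ the bound of Theorem~\ref{thm:main} forces the output to minimize $f$ and $g$ exactly.

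\section{An adaptive method for one bounded feasible set}\label{sec:one}
We now let $X$ be arbitrary and assume only that $Y$ is bounded. Algorithm~\ref{alg:one} uses the smoothing level $\epsilon/S^2$ and tests the estimate $S$ by one best response per iteration. The product $A\bar x$ needed for this test is an average of products already computed. For $L_0$ one may take any positive quotient $\|A^\top w\|/\|w\|$, and for $S_0$ the distance between any two distinct points of $Y$.

\begin{algorithm}[h]
\caption{PF-PDHG with one bounded set}\label{alg:one}
\begin{algorithmic}
\State Start from $\epsilon>0$, $(x_0,y_0)\in Z$, $u=0$, $v=0$, $t=1$ and $(L,S)=(L_0,S_0)>0$.
\For{$k=1,2,\ldots$}
\State Take a basic step with $\alpha=t$, $\tau=\epsilon/(LS)^2$ and $\sigma=S^2/(\epsilon t(t+1))$. Let $z_t=z^+$.
\State Compute $\bar z=(\bar x,\bar y)=\frac2{t(t+1)}\sum_{i=1}^tiz_i$ and $y^\circ\in\argmax_{y\in Y}\Psi(\bar x,y)$.
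\If{$\ell\le L$ and $\|y^\circ-y_0\|\le S$}
\State \emph{Serious step:} give $\bar z$ the score $t/(LS)$. Set $(u,v)\gets(u^+,v^+)$ and $t\gets t+1$.
\Else
\State \emph{Null step:} apply a $2$-update to $L,S$. Reset $u=0$, $v=0$ and $t=1$.
\EndIf
\State Let $\widehat z_k$ be the point with the highest score so far, if there is one.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Bilinear saddle point problems}
\begin{theorem}\label{thm:one}
Suppose that $L_0\le\|A\|$ and $S_0\le D_Y<\infty$, and let $\bar\nu:=\log_2\big(4\|A\|D_Y/(L_0S_0)\big)$. For every $k>\bar\nu$ and $z\in Z$, Algorithm~\ref{alg:one} satisfies
\begin{equation}\label{eq:one}
Q(\widehat z_k,z)\le\epsilon+\frac{64\|A\|^2D_Y^2\|x-x_0\|^2}{\epsilon(k-\bar\nu)^2}.
\end{equation}
\end{theorem}

\begin{proof}
The null steps divide the run into phases, and $L,S,\tau$ are constant in each phase. Consider the $t$-th serious step of a phase. For $i\le t$ we have $i^2\tau\sigma_i\le1/L^2$, so Lemma~\ref{lem:step} applies. Since $\sigma_i$ decreases in $i$, summation gives
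\begin{align*}
\sum_{i=1}^tiQ(z_i,z)&\le-\tfrac\tau2\|u_t\|^2-\langle u_t,x-x_0\rangle-\tfrac{\sigma_t}2\|v_t\|^2-\langle v_t,y-y_0\rangle\\
&\le\frac{\|x-x_0\|^2}{2\tau}+\frac{\|y-y_0\|^2}{2\sigma_t}.
\end{align*}
We divide by $t(t+1)/2$ and apply this at $(x,y^\circ)$. Because $y^\circ$ is a best response to $\bar x$ and $\|y^\circ-y_0\|\le S$, every $z\in Z$ satisfies
\begin{equation}\label{eq:score}
Q(\bar z,z)\le Q(\bar z,(x,y^\circ))\le\epsilon+\frac{\|x-x_0\|^2}{\epsilon\rho^2},
\end{equation}
where $\rho=t/(LS)$ is the score of $\bar z$.

It remains to bound the highest score. Suppose that $\nu$ of the first $k$ iterations are null steps. For $0\le j\le\nu$, let phase $j$ contain $n_j\ge0$ serious steps, and let $M_j$ be its value of $LS$. Then $M_j\ge2M_{j-1}$, and $M_\nu\le4\|A\|D_Y$ by \eqref{eq:fact}. Hence $\nu\le\bar\nu$ and $\sum_jM_j\le8\|A\|D_Y$. The highest score is therefore
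\[
\max_j\frac{n_j}{M_j}\ge\frac{\sum_jn_j}{\sum_jM_j}\ge\frac{k-\bar\nu}{8\|A\|D_Y}.
\]
Substituting this into \eqref{eq:score} proves \eqref{eq:one}.
\end{proof}

Inequality \eqref{eq:one} is what \eqref{eq:LL} gives for the ideal choice $\mu=\epsilon/D_Y^2$. In particular, if a saddle point exists, then $\widehat x_k$ minimizes $\max_{y\in Y}\Psi(\cdot,y)$ to within $2\epsilon$ for all $k>\bar\nu+8\|A\|d_xD_Y/\epsilon$.

\subsection{Linearly constrained problems}
Consider \eqref{eq:lc} with $X$ bounded, and suppose that its Lagrangian has a saddle point $(x^*,y^*)$. The problem $\min_y\max_x-\Psi(x,y)$ has the form \eqref{eq:sp} with the matrix $-A^\top$, and it has the same function $Q$. We apply Algorithm~\ref{alg:one} to it with accuracy $\epsilon_1$, initial multiplier $0$, $L_0\le\|A\|$ and $S_0\le D_X$.

\begin{corollary}\label{cor:lc}
Let $\bar\nu:=\log_2\big(4\|A\|D_X/(L_0S_0)\big)$. For every $k>\bar\nu$,
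\[
f(\widehat x_k)-f(x^*)\le\epsilon_1,\qquad
\|A\widehat x_k-b\|\le\frac{16\|A\|D_X}{k-\bar\nu}+\frac{256\|A\|^2D_X^2\|y^*\|}{\epsilon_1(k-\bar\nu)^2}.
\]
\end{corollary}

\begin{proof}
Let $r:=A\widehat x_k-b$ and $C:=64\|A\|^2D_X^2/(\epsilon_1(k-\bar\nu)^2)$. Theorem~\ref{thm:one} gives
\[
f(\widehat x_k)-f(x^*)+\langle r,y\rangle\le\epsilon_1+C\|y\|^2\qquad\text{for all }y\in\R^m.
\]
Taking $y=0$ proves the first bound. Now take $y=r/(2C)$ and use the saddle point inequality $f(\widehat x_k)-f(x^*)\ge-\|y^*\|\|r\|$. We obtain $\|r\|^2\le4C\epsilon_1+4C\|y^*\|\|r\|$, so $\|r\|\le2\sqrt{C\epsilon_1}+4C\|y^*\|$.
\end{proof}

By \eqref{eq:score}, the objective bound holds as soon as $\widehat x_k$ is defined. We may thus stop when $\|A\widehat x_k-b\|\le\epsilon_2$, which happens within
\[
\mathcal O\Big(\bar\nu+\frac{\|A\|D_X}{\epsilon_2}+\frac{\|A\|D_X\sqrt{\|y^*\|}}{\sqrt{\epsilon_1\epsilon_2}}\Big)
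\]
iterations. The guess and check procedure of \cite[Section~2.2]{LL24} uses no best responses, but it needs $D_X$, and its term $\|A\|D_X/\epsilon_2$ carries a logarithmic factor.

\section{Lower bounds for adapting to the distances}\label{sec:lower}
If $d_x$ and $d_y$ are known, PDHG with $\omega=d_y/d_x$ gives $Q(\widehat z_k,z^*)=\mathcal O(\|A\|d_xd_y/k)$. We show that no deterministic method attains this bound when they are unknown. A method may know $f$, $g$, $X$, $Y$ and a bound $L\ge\|A\|$ completely, so prox-mappings and best responses are free. It learns about $A$ through oracle calls, each returning $(Ax,A^\top y)$ at a point $(x,y)\in\R^n\times\R^m$ of its choice. After $k$ calls it outputs $\widehat z_k\in Z$.

\begin{theorem}\label{thm:lower}
Let $k\ge1$, $n,m\ge2k+1$ and $L,R,S>0$. Let $x_0=0$ and $y_0=0$, and let $X$ and $Y$ contain the balls of radii $R$ and $S$ about the origin. There is a convex quadratic $f$ such that, with $g=0$, the following holds for every deterministic method. There are matrices $A_1,A_2$ of norm at most $L$ for which:
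\begin{enumerate}
\item[(i)] problem \eqref{eq:sp} with $A_1$ has a saddle point $z_1^*=(x_1^*,0)$ with $\|x_1^*\|=R$;
\item[(ii)] problem \eqref{eq:sp} with $A_2$ has a saddle point $z_2^*=(0,y_2^*)$ with $\|y_2^*\|=S$;
\item[(iii)] the method outputs the same $\widehat z_k$ on both problems, and their functions $Q_1,Q_2$ satisfy
\begin{equation}\label{eq:lower}
Q_1(\widehat z_k,z_1^*)+Q_2(\widehat z_k,z_2^*)\ge\frac{LRS}{8(k+1)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a:=R/\sqrt{k+1}$, $b:=S/\sqrt{k+1}$ and $c:=Lb/(2a)$. Fix a unit vector $p_1\in\R^n$ and let $f(x):=\frac c2(\langle p_1,x\rangle-a)^2$. We will choose orthonormal vectors $p_1,\dots,p_{k+1}\in\R^n$ and $q_1,\dots,q_{k+1}\in\R^m$, and set
\[
A_1:=\frac L2\sum_{i=1}^kq_i(p_i-p_{i+1})^\top,\qquad A_2:=A_1+\frac L2\,q_{k+1}p_{k+1}^\top .
\]
Each matrix is $L/2$ times a difference of two partial isometries, so its norm is at most $L$.

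After the $t$-th query $(x^t,y^t)$, choose $p_{t+1}$ orthogonal to $p_1,\dots,p_t,x^1,\dots,x^t$, and $q_t$ orthogonal to $q_1,\dots,q_{t-1},y^1,\dots,y^t$. Answer with
\[
\Big(\frac L2\sum_{i\le t}\langle p_i-p_{i+1},x^t\rangle q_i,\ \ \frac L2\sum_{i<t}\langle q_i,y^t\rangle(p_i-p_{i+1})\Big).
\]
At the end, choose $q_{k+1}$ orthogonal to $q_1,\dots,q_k,y^1,\dots,y^k$. The dimensions allow all these choices. We have $x^t\perp p_i$ for $i>t$ and $y^t\perp q_i$ for $i\ge t$. Hence every answer is correct for both $A_1$ and $A_2$, and the output $\widehat z_k=(\widehat x_k,\widehat y_k)$ is the same. Put $s:=\langle p_1,\widehat x_k\rangle$.

Let $x_1^*:=a\sum_{i=1}^{k+1}p_i$. Then $A_1x_1^*=0$ and $f(x_1^*)=0=\min f$. This proves (i) and gives $Q_1(\widehat z_k,z_1^*)=\frac c2(s-a)^2$.

Let $y_2^*:=b\sum_{i=1}^{k+1}q_i$. Then $A_2^\top y_2^*=\frac{Lb}2p_1=ca\,p_1$. In the second problem we thus have $\Psi(x,y_2^*)=f(0)+\frac c2\langle p_1,x\rangle^2$ and $\Psi(0,y)=f(0)$. This proves (ii) and gives $Q_2(\widehat z_k,z_2^*)=\frac c2s^2$.

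The two errors add up to at least $ca^2/4=Lab/8$, which is \eqref{eq:lower}.
\end{proof}

Both problems have $d_xd_y=0$, yet the error is at least $LRS/(16(k+1))$ on one of them. The bound $\mathcal O(\|A\|d_xd_y/k)$ therefore fails, whatever function of $k$ it is multiplied by. If $X$ and $Y$ are the two balls, both problems also have $\min\{d_xD_Y,D_Xd_y\}=0$. So one must choose in advance which diameter to replace by a distance, as Algorithm~\ref{alg:one} does.

The same example shows that our upper bounds are tight. For the two balls it gives $\gap(\widehat z_k)\ge LD_XD_Y/(64(k+1))$ on one problem, which matches Theorem~\ref{thm:main}. Next let $X=\R^n$ and let $Y$ be the ball of radius $S$. A guarantee $Q(\widehat z_k,z)\le\epsilon+C\|x-x_0\|^2$ forces $2\epsilon+CR^2\ge LRS/(8(k+1))$ for all $R>0$. Hence $C\ge L^2S^2/(512\epsilon(k+1)^2)$, which matches \eqref{eq:one} for $k\ge2\bar\nu$.

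In fact, \eqref{eq:lower} is the only obstruction. Fix $L$ and $\epsilon$. Let $K:[0,\infty)^2\to[1,\infty)$ be nondecreasing in each argument, with $K(\cdot,0)$ and $K(0,\cdot)$ unbounded. Call $K$ \emph{attainable} if some deterministic method has $Q(\widehat z_k,z^*)\le\epsilon$ for every problem with $\|A\|\le L$, every saddle point $z^*$, and every $k\ge K(d_x,d_y)$.

\begin{corollary}\label{cor:char}
If $K$ is attainable, then $\max\{K(R,0),K(0,S)\}\ge LRS/(48\epsilon)$ for all $R,S>0$. Conversely, if $\max\{K(R,0),K(0,S)\}\ge LRS/\epsilon$ for all $R,S>0$, then $8K$ is attainable.
\end{corollary}

\begin{proof}
Let $M:=\max\{K(R,0),K(0,S)\}$ and apply Theorem~\ref{thm:lower} with $k=\lceil M\rceil$. If $K$ is attainable, then $2\epsilon\ge LRS/(8(k+1))\ge LRS/(24M)$. This is the first claim.

For the converse, we make one run for each $N=1,2,4,\dots$ with $N\ge K(0,0)$. Let
\[
R_N:=\sup\{R:K(R,0)\le N\},\qquad S_N:=\sup\{S:K(0,S)\le N\}.
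\]
These are finite, and the hypothesis gives $LR_NS_N\le\epsilon N$. If either is zero, increase it slightly while keeping this inequality. Take $N$ consecutive basic steps from $u=0$, $v=0$, with $\alpha=1$, $\tau=R_N/(LS_N)$ and $\sigma=S_N/(LR_N)$. Let $\bar z$ be the average of the resulting points.

If $K(d_x,d_y)\le N$, then $d_x\le R_N$ and $d_y\le S_N$. Summing Lemma~\ref{lem:step} as in the proof of Theorem~\ref{thm:one} gives
\[
NQ(\bar z,z^*)\le\frac{d_x^2}{2\tau}+\frac{d_y^2}{2\sigma}\le LR_NS_N\le\epsilon N .
\]
The method outputs $\bar z$ from its last completed run. A step takes two oracle calls, so the runs up to length $N$ take fewer than $4N$ calls, including one for $A^\top y_0$. The least power of two that is at least $K(d_x,d_y)$ is smaller than $2K(d_x,d_y)$. Its run is therefore complete after $8K(d_x,d_y)$ calls.
\end{proof}

\section{PF-PDHG with acceleration}\label{sec:acc}
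We now add a term $h(x)$ to $\Psi$, where $h:\R^n\to\R$ is convex with $L_h$-Lipschitz gradient. The gap is then measured by $Q^h(\bar z,z):=Q(\bar z,z)+h(\bar x)-h(x)$. We combine Algorithm~\ref{alg:pf} with the averaging used in the accelerated primal-dual method of Chen, Lan and Ouyang \cite{CLO14}, and keep a fourth estimate $H$ for $L_h$.

Let $\Gamma_t:=t(t+1)/2$ and $\bar z_0:=(x_0,y_0)$, and start from $u=0$, $v=0$. After $t-1$ serious steps, the next iteration takes a basic step with
\[
\alpha=t,\qquad \tau=\frac RB,\qquad\sigma=\frac S{tLR},\qquad\xi=\nabla h(\underline x),
\]
where $B:=2HR+tLS$ and $\underline x:=(\Gamma_{t-1}\bar x_{t-1}+t\widetilde x)/\Gamma_t$. It then computes
\[
\bar z^+=\frac{\Gamma_{t-1}\bar z_{t-1}+tz^+}{\Gamma_t},\qquad
\eta=\frac{2\,[h(\bar x^+)-h(\underline x)-\langle\xi,\bar x^+-\underline x\rangle]}{\|\bar x^+-\underline x\|^2}\le L_h .
\]
The step is serious if $\eta\le H$ and the three tests of Algorithm~\ref{alg:pf} hold. In that case we set $(u,v)\gets(u^+,v^+)$ and $\bar z_t=\bar z^+$. Otherwise we apply a $2$-update to $H,L,R,S$ and change nothing else.

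\begin{theorem}\label{thm:acc}
Let $X$ and $Y$ be bounded, and let the positive initial estimates $H_0,L_0,R_0,S_0$ be at most $L_h,\|A\|,D_X,D_Y$, respectively. The number $N$ of serious steps in the first $k$ iterations satisfies
\[
N\ge k-\log_2\frac{16L_h\|A\|D_XD_Y}{H_0L_0R_0S_0}.
\]
If $N\ge1$, then
\[
\max_{z\in Z}Q^h(\bar z_N,z)\le\frac{192L_hD_X^2}{N^2}+\frac{112\|A\|D_XD_Y}{N}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:fact}, each estimate is at most twice the quantity it estimates. Each null step at least doubles $HLRS$, which gives the bound on $N$.

Index the serious steps by $t$. We have $\bar x_t-\underline x_t=t(x_t-\widetilde x_t)/\Gamma_t$ and $t^2\le2\Gamma_t$. The test $\eta\le H$ and the convexity of $h$ thus give, for all $x\in X$,
\begin{align*}
\Gamma_th(\bar x_t)&\le\Gamma_t\big[h(\underline x_t)+\langle\xi_t,\bar x_t-\underline x_t\rangle\big]+H_t\|x_t-\widetilde x_t\|^2\\
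&\le\Gamma_{t-1}h(\bar x_{t-1})+t\big[h(x)+\langle\xi_t,x_t-x\rangle\big]+H_t\|x_t-\widetilde x_t\|^2 .
\end{align*}
Since $t^2\tau_t\sigma_t\le1/L_t^2$, Lemma~\ref{lem:step} applies. Its last term cancels the last term above, because $H_t\le1/(2\tau_t)$.

As in Proposition~\ref{prop:general}, we have $\|v_t\|\le tL_tR_t$ and $\|\widetilde y_t-y_0\|\le S_t$. Hence $\|u_t\|\le B_t+2tL_tS_t\le3B_t$. We sum over $t$ and use Lemma~\ref{lem:sum} with $(r_t,b_t,\kappa)=(R_t,B_t,3)$ for $u_t$ and $(S_t,tL_tR_t,1)$ for $v_t$. This yields
\[
\Gamma_NQ^h(\bar z_N,z)\le\tfrac92R_NB_N+\tfrac12NL_NR_NS_N+3B_ND_X+NL_NR_ND_Y .
\]
Finally, $R_N\le2D_X$ and $B_N\le8L_hD_X+4N\|A\|D_Y$. The right-hand side is therefore at most $96L_hD_X^2+56N\|A\|D_XD_Y$, and dividing by $\Gamma_N\ge N^2/2$ completes the proof.
\end{proof}

Apart from an additive logarithm, this is the complexity $\mathcal O\big(\sqrt{L_hD_X^2/\epsilon}+\|A\|D_XD_Y/\epsilon\big)$ of \cite{CLO14} and \cite[Section~4.1]{LL24}, which is optimal when one oracle returns $(\nabla h(x),Ax,A^\top y)$ \cite{OX21}. Here it is attained without $D_Y$ or $\epsilon$. We assume smoothness on all of $\R^n$ because $\underline x$ may lie outside $X$.

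\section{Concluding remarks}
For bilinear saddle point problems on bounded sets, the optimal rate can be attained with no parameter, at the cost of an absolute constant. Given the target accuracy, either diameter can be replaced by the corresponding distance to a solution, and no problem constant is needed. Replacing both is impossible for deterministic methods, and Corollary~\ref{cor:char} describes the trade-offs that remain. We have not settled whether the accuracy can also be removed from Theorem~\ref{thm:one} with no loss, that is, whether one method attains $\mathcal O(\|A\|d_xD_Y/k)$ for all $k$ beyond a logarithmic initial period.

\begin{thebibliography}{99}
\bibitem{PDLP21} D.~Applegate, M.~D\'iaz, O.~Hinder, H.~Lu, M.~Lubin, B.~O'Donoghue, and W.~Schudy, \emph{Practical large-scale linear programming using primal-dual hybrid gradient}, NeurIPS, 2021.
\bibitem{CH22} Y.~Carmon and O.~Hinder, \emph{Making SGD parameter-free}, COLT, 2022.
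\bibitem{CP11} A.~Chambolle and T.~Pock, \emph{A first-order primal-dual algorithm for convex problems with applications to imaging}, J. Math. Imaging Vision, 40 (2011), pp.~120--145.
\bibitem{CDY26} X.~Chang, J.~Deng, and J.~Yang, \emph{A line-search-free adaptive primal-dual algorithm via time-decoupled multiplier updates for structured nonbilinear saddle-point problems}, arXiv:2612.06654, 2026.
\bibitem{CYZ22} X.~Chang, J.~Yang, and H.~Zhang, \emph{Golden ratio primal-dual algorithm with linesearch}, SIAM J. Optim., 32 (2022), pp.~1584--1613.
\bibitem{CLO14} Y.~Chen, G.~Lan, and Y.~Ouyang, \emph{Optimal primal-dual methods for a class of saddle point problems}, SIAM J. Optim., 24 (2014), pp.~1779--1814.
\bibitem{IHC23} M.~Ivgi, O.~Hinder, and Y.~Carmon, \emph{DoG is SGD's best friend: A parameter-free dynamic step size schedule}, ICML, 2023.
\bibitem{KMZ26} S.~Ke, S.~Mei, and J.~Zhang, \emph{Efficient parameter-free first-order methods for nonsmooth composite minimax optimization}, arXiv:2609.25752, 2026.
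\bibitem{LL24} G.~Lan and T.~Li, \emph{Auto-conditioned primal-dual hybrid gradient method and alternating direction method of multipliers}, arXiv:2410.01979, 2024.
\bibitem{LTSP23} P.~Latafat, A.~Themelis, L.~Stella, and P.~Patrinos, \emph{Adaptive proximal algorithms for convex optimization under local Lipschitz continuity of the gradient}, arXiv:2301.04431, 2023.
\bibitem{LT26} H.~Lu and B.~Tang, \emph{H-PDLP: GPU-accelerated linear programming via generalized PDHG and homogeneous self-dual embedding}, arXiv:2610.17695, 2026.
\bibitem{MP18} Y.~Malitsky and T.~Pock, \emph{A first-order primal-dual algorithm with linesearch}, SIAM J. Optim., 28 (2018), pp.~411--432.
\bibitem{Nem92} A.~Nemirovsky, \emph{Information-based complexity of linear operator equations}, J. Complexity, 8 (1992), pp.~153--175.
\bibitem{Nes05b} Y.~Nesterov, \emph{Excessive gap technique in nonsmooth convex minimization}, SIAM J. Optim., 16 (2005), pp.~235--249.
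\bibitem{Nes05} Y.~Nesterov, \emph{Smooth minimization of non-smooth functions}, Math. Program., 103 (2005), pp.~127--152.
\bibitem{Nes09} Y.~Nesterov, \emph{Primal-dual subgradient methods for convex problems}, Math. Program., 120 (2009), pp.~221--259.
\bibitem{OX21} Y.~Ouyang and Y.~Xu, \emph{Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems}, Math. Program., 185 (2021), pp.~1--35.
\bibitem{RS13} A.~Rakhlin and K.~Sridharan, \emph{Optimization, learning, and games with predictable sequences}, NeurIPS, 2013.
\bibitem{SGW26} A.~Sujanani, S.~Ghadimi, and H.~Wo{\l}kowicz, \emph{Optimal nonergodic primal-dual complexity of efficient inexact parameter-free augmented Lagrangian methods}, arXiv:2608.03170, 2026.
\end{thebibliography}

\end{document}
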